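# Every plane in $\mathbb R^4$ can be made Lagrangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teng proved that there is an exotic plane in $\mathbb R^4$ that is Lagrangian. We show that the Lagrangian condition is no restriction at all: every properly embedded smooth plane in $\mathbb R^4$ is smoothly isotopic to a Lagrangian plane, and also to a symplectic plane. The proof is elementary. Together with the classical construction of an exotic plane, which we include, it gives Teng's theorem without link homology or diagrams.

## 1. Introduction

Let $\omega$ be the standard symplectic form on $\mathbb R^4$. A *plane* is the image of a proper smooth embedding $\mathbb R^2\to\mathbb R^4$. Isotopies of planes are ambient. A plane is *exotic* if it is topologically, but not smoothly, isotopic to the standard plane.

**Main Theorem** (Teng [T, Theorem 1]). *There is an exotic plane that is smoothly isotopic to a Lagrangian submanifold of $(\mathbb R^4,\omega)$.*

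### Previous work

Exotic planes were found in the 1980s by Gompf [G84] and Freedman. Gompf later constructed uncountably many, and asked whether one can be Lagrangian, symplectic or holomorphic [G25, Problem 6.14].

Teng answered the first two questions with an explicit example. That proof has three diagrammatic parts:

- Kirby calculus shows that the complement has fundamental group $\mathbb Z$, both globally and at infinity. Theorems of Venema and Freedman–Quinn then give topological triviality.
- A new invariant, end Khovanov homology, and a chain-level computation give smooth nontriviality.
- Legendrian movies give the Lagrangian representative.

Eli [E, Theorem 1.4] reproved the second part, using end Floer homology of the double branched cover. That argument concerns the same example and does not replace the other two parts.

### What is new

**Theorem A.** *Every plane in $\mathbb R^4$ is smoothly isotopic to a Lagrangian plane. It is also smoothly isotopic to a symplectic plane.*

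To our knowledge this is new. Its proof, in §§2–3, uses only Hamiltonian flows, piecewise linear interpolation and smooth isotopy extension.

By Theorem A, any exotic plane proves the Main Theorem and its symplectic version, so no special example has to be built and analysed. We could simply quote [G84]. Instead, §4 gives the short derivation of an exotic plane from standard theorems on 4-manifolds. That plane, unlike Teng's, is not given by a picture, but Theorem A applies equally to the explicit planes of [G25] and [T]. Applied to the uncountable family of [G25, Theorem 1.5(a)], it gives more.

**Corollary.** *Uncountably many smooth isotopy classes of exotic planes contain both a Lagrangian plane and a symplectic plane.*

Theorem A gives no control at infinity. This is unavoidable, since Lagrangian planes that are linear outside a compact set are unknotted [EP].

### Idea and credits

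Make a small disc of the plane linear and Lagrangian, and discard the rest, which is an annulus running to infinity. Removing this annulus from both the plane and $\mathbb R^4$ does not change the smooth type of the pair. If the annulus is polyhedral, any ball can be pushed off it symplectically, one triangle at a time. So what remains should again be the standard symplectic $\mathbb R^4$.

This is a symplectic form of Stallings' engulfing [St]. It was suggested by the excision of rays and trees from symplectic manifolds, due to Tang, Stratmann and Karshon–Tang (see [KT]). The spiral in Lemma 2 is in the spirit of symplectic folding [Sch]. The limit in §3 resembles the use of Fatou–Bieberbach domains to knot holomorphic discs [BKW]. A related flexibility theorem for Lagrangian concordances, proved by other methods, is in [DR]. We use no result from these papers.

## 2. Pushing a compact set off a polyhedron

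We begin with the usual Hamiltonian isotopy extension argument.

**Lemma 1.** *Let $\sigma\subset\mathbb R^4$ be an affine simplex, $\Lambda\subset\sigma$ a nonempty closed connected set, and $V\subset\mathbb R^4$ an open set. Let $j_t:\sigma\to\mathbb R^4$, $0\le t\le\tau$, be a smooth isotopy of embeddings starting at the inclusion. Suppose that*

- *the isotopy is stationary near $\Lambda$;*
- *$j_t(\sigma\setminus\Lambda)\subset V$ for all $t$;*
- *$j_t^*\omega$ is independent of $t$.*

*Then $j_\tau$ extends to a symplectomorphism of $\mathbb R^4$ with compact support in $V$.*

*Proof.* Let $N$ be a connected open neighbourhood of $\Lambda$ in $\sigma$ on which the isotopy is stationary. Put $X_t=\partial_tj_t$. The 1-form $\alpha_t=\omega(X_t,dj_t(\cdot))$ on $\sigma$ vanishes on $N$, and $d\alpha_t=\partial_t\,j_t^*\omega=0$. So $\alpha_t=dh_t$ with $h_t=0$ on $N$.

Extend $j_t$ and $h_t$ slightly beyond $\sigma$. For short vectors $n$ normal to the image at $j_t(x)$, set
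$$H_t(j_t(x)+n)=h_t(x)+\omega(X_t(x),n),$$
and extend $H_t$ to $\mathbb R^4$, smoothly in $t$. Then $dH_t=\omega(X_t,\cdot)$ at every point of $j_t(\sigma)$.

Multiply $H_t$ by a function with compact support in $V$ that equals $1$ near the compact set $\bigcup_tj_t(\sigma\setminus N)$. This does not change $dH_t$ along $j_t(\sigma)$, because $H_t$ and $dH_t$ vanish at the points of $N$. The Hamiltonian flow of the resulting function extends $j_t$. ∎

The next lemma is the key step. A symplectic triangle cannot be shrunk by a symplectomorphism, but its area can be wound onto a tiny helicoid.

**Lemma 2.** *Let $\sigma\subset\mathbb R^4$ be either a segment, with $\Lambda$ one endpoint, or a triangle, with $\Lambda$ the union of two sides. Let $B$ be a compact set disjoint from $\Lambda$, and $V$ an open set containing $\sigma\setminus\Lambda$. Then some symplectomorphism with compact support in $V$ moves $B$ off $\sigma$.*

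*Proof.* It suffices to find an isotopy as in Lemma 1 with $j_\tau(\sigma)\cap B=\varnothing$. The inverse of its extension then moves $B$ off $\sigma$.

If $\omega|_\sigma=0$, shrink $\sigma$ within itself into the neighbourhood $\sigma\setminus B$ of $\Lambda$, keeping a smaller neighbourhood fixed. The pullback of $\omega$ stays zero, so we are done.

Otherwise $\sigma$ is a triangle $abc$ in a symplectic affine plane $\Pi$, with $\Lambda=[a,c]\cup[c,b]$. Choose a unit vector $v$ that is $\omega$-orthogonal to $\Pi$. It is not parallel to $\Pi$.

*The helicoid.* Choose $p$ in the interior of the side $[a,b]$, so near $a$ that $[p,a]$ misses $B$. Use polar coordinates $p+re^{i\theta}$ on $\Pi$ in which $a$ lies in the direction $\theta=\pi$ and
$$\sigma=\{0\le\theta\le\pi,\ r\le\rho(\theta)\},\qquad \Lambda=\{r=\rho(\theta)\}.$$
Then $\omega|_\Pi=\kappa\,r\,dr\wedge d\theta$ for a constant $\kappa$. Choose $0<\varepsilon<\min\rho$ so that the 4-ball $W$ of radius $2\varepsilon$ about $p$ lies in $V\setminus B$.

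Let $u:[0,\infty)\to[0,\varepsilon)$ be smooth, zero on $[0,\pi]$, and strictly increasing on $[\pi,\infty)$. Define
$$\iota(r,\theta)=p+re^{i\theta}+u(\theta)v\qquad(r>0,\ \theta\ge0).$$
This immersion misses $p$. It is injective because $u(\theta+2\pi k)>u(\theta)$ for $k\ge1$. For $\theta\le\pi$ it is the polar parametrization, so its image contains $\sigma\setminus\{p\}$. By the choice of $v$,
$$\iota^*\omega=\kappa\,r\,dr\wedge d\theta .$$

*Coordinates on the helicoid.* Choose a smooth function $R:[0,\infty)\to(0,\infty)$ such that

1. $R<\rho$ on $[0,\pi]$, and $R=\varepsilon$ on $[\pi,\infty)$;
2. every point of $\sigma\cap B$ satisfies $r<R(\theta)$.

This is possible because $B$ misses a neighbourhood of $\Lambda\cup[p,a]$: keep $R$ just below $\rho$ until $\theta$ is nearly $\pi$, and then let it drop to $\varepsilon$. On the image of $\iota$ use the coordinates
$$s=\frac{r^2}{R(\theta)^2}\in(0,\infty),\qquad \varphi=\frac12\int_0^\theta R^2\in[0,\infty).$$
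They satisfy $ds\wedge d\varphi=r\,dr\wedge d\theta$.

A point with $s<1$ lies in $\sigma\setminus\Lambda$ if $\theta\le\pi$, and in $W$ if $\theta\ge\pi$. In either case it lies in $V$. On the compact set $\sigma\cap B$ we have $0<s<1$. So there is a smooth function $\chi\ge0$, compactly supported in $(0,1)$, with $\chi(s)=1$ on $\sigma\cap B$.

*The isotopy.* For $t\ge0$, define $j_t$ on $\sigma$ by $j_t(p)=p$ and
$$j_t(s,\varphi)=(s,\ \varphi+t\chi(s)).$$
This is stationary near $p$, where $s$ is small, and near $\Lambda$, where $s>1$. It is an isotopy of embeddings preserving $ds\wedge d\varphi$, so $j_t^*\omega$ is constant. Only points with $s<1$ move, and they stay in $V$.

Take $\tau$ larger than the value of $\varphi$ at $\theta=\pi$. Since $j_\tau(\sigma)\subset\sigma\cup W$, a point of $j_\tau(\sigma)\cap B$ would lie in $\sigma\cap B$. There $\chi(s)=1$ and $\varphi<\tau$. But every point of $j_\tau(\sigma)$ with $\chi(s)=1$ has $\varphi\ge\tau$. Hence $j_\tau(\sigma)$ misses $B$. ∎

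**Lemma 3.** *Let $A\subset\mathbb R^4$ be a compact annulus triangulated by affine simplices, and let $Y$ be one of its boundary circles. Let $B$ be a compact set disjoint from $Y$, and $V$ an open set containing $A\setminus Y$. Then some symplectomorphism with compact support in $V$ moves $B$ off $A$.*

*Proof.* The annulus collapses simplicially onto $Y$. Indeed, enter through an edge of the other boundary circle and remove the triangles along a spanning tree of the dual graph. What remains is $Y$ with trees attached, and these collapse too.

Reading the collapse backwards gives $Y=A_0\subset\dots\subset A_m=A$ with $A_i=A_{i-1}\cup\sigma_i$, where $\sigma_i$ and $\Lambda_i=\sigma_i\cap A_{i-1}$ are as in Lemma 2. Suppose $B$ has been moved off $A_{i-1}$. Lemma 2, applied with the open set $V\setminus A_{i-1}$, moves it off $\sigma_i$ and keeps it off $A_{i-1}$. Induction finishes the proof. ∎

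## 3. Proof of Theorem A

Fix an injective linear map $\ell:\mathbb R^2\to\mathbb R^4$ whose image $E$ is Lagrangian. For the symplectic statement, take $E$ symplectic instead. Write $Q_a=(-a,a)^2$.

Say that a plane $P$ is *linear around* a compact set $K\subset\mathbb R^4$ if there are a parametrization $f:\mathbb R^2\to P$ and a number $a>0$ with
$$f=\ell\ \text{ on }Q_a,\qquad f^{-1}(K)\subset Q_a .$$
In that case $P\cap K\subset E$. Since $f^{-1}(K)$ is compact, $a$ can always be decreased slightly.

**Lemma 4.** *Suppose $P$ is linear around $K$, and let $B,C\subset\mathbb R^4$ be compact. There are a diffeomorphism $g$ and a symplectomorphism $\psi$ of $\mathbb R^4$, both compactly supported in $\mathbb R^4\setminus K$, such that $g(P)$ is linear around $K\cup\psi(B)\cup g(C)$.*

*Proof.* Take $f$ and $a$ as in the definition, with $a$ rational. Choose $0<b<a$ with $f^{-1}(K)\subset Q_b$, and an integer $M>a$ with $f^{-1}(B)\subset Q_M$. Let $\beta$ be a compactly supported smooth function on $\mathbb R^2$ that equals $1$ on $Q_M$.

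*Step 1: a polyhedral approximation and its smoothing.* Since $f$ is a proper embedding, there is $c>0$ with
$$|f(x)-f(y)|\ge c\min(1,|x-y|)\qquad(x\in\operatorname{supp}\beta,\ y\in\mathbb R^2).$$
Hence there is $\eta>0$ with the following property.

> $(*)$ Suppose $F-f$ is supported in $\operatorname{supp}\beta$ and has sup norm and Lipschitz constant at most $\eta$. Then $F$ is proper and injective, and it is an immersion if it is smooth. Moreover $F^{-1}(K)\subset Q_b$ and $F^{-1}(B)\subset Q_M$.

Triangulate $\mathbb R^2$ by a fine square grid with diagonals, so that $\overline Q_a$ and $\overline Q_M$ are subcomplexes. Let $f_1$ agree with $f$ at the vertices and be affine on each triangle. Let $f_2$ be the convolution of $f_1$ with an even mollifier of radius $\delta$. Put
$$F_i=f+\beta\,(f_i-f),\qquad i=1,2.$$

As the mesh tends to zero, $f_1\to f$ and $df_1\to df$ uniformly on compact sets. So we can fix a mesh for which $(*)$ applies to $F_1$, and also to $F_2$ for all small $\delta$. As $\delta\to0$, $F_2\to F_1$ uniformly. Also $F_2=\ell$ on $Q_{a-\delta}$, because an even mollifier preserves affine maps.

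*Step 2: absorbing $B$.* The closed set $Z=F_1(\mathbb R^2\setminus Q_M)$ misses $B$. Apply Lemma 3 with
$$A=F_1(\overline Q_M\setminus Q_a),\qquad Y=F_1(\partial Q_M),\qquad V=\mathbb R^4\setminus(K\cup Z).$$
We obtain a symplectomorphism $\psi$, compactly supported in $V$, such that $\psi(B)$ misses $A\cup Z$.

Put $K'=K\cup\psi(B)$. The compact set $F_1^{-1}(K')$ lies in $Q_a$, hence in $Q_{a'}$ for some $a'\in(b,a)$. So $K'$ has positive distance from $F_1(\mathbb R^2\setminus Q_{a'})$. For small $\delta$ we therefore have
$$F_2^{-1}(K')\subset Q_{a'},\qquad F_2=\ell\ \text{ on }Q_{a'} .$$
Thus the plane $P'=F_2(\mathbb R^2)$ is linear around $K'$.

By $(*)$, the straight-line homotopy from $f$ to $F_2$ is a compactly supported isotopy of embeddings. It is stationary on $Q_b$, and the images of $\mathbb R^2\setminus Q_b$ avoid $K$. Isotopy extension gives a diffeomorphism $g_1$, compactly supported in $\mathbb R^4\setminus K$, with $g_1(P)=P'$.

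*Step 3: absorbing $C$.* Choose an inward radial vector field on $\mathbb R^2$, compactly supported in $\mathbb R^2\setminus Q_b$, whose time-one map carries the compact set $F_2^{-1}(g_1(C))$ into $Q_{a'}$. Transfer it to $P'$ by $F_2$, and extend it to a vector field compactly supported in $\mathbb R^4\setminus K$. Let $g_2$ be the time-one map of the extension, and put $g=g_2g_1$. Then $g(P)=P'$ and $F_2^{-1}(g(C))\subset Q_{a'}$, as required. ∎

**Proof of Theorem A.** Let $f$ parametrize a plane $P$. After an orientation-preserving affine map of $\mathbb R^4$, we have $f(0)=0$ and $df_0=\ell$. A $C^1$-small isotopy supported near $0$ then makes $f=\ell$ near $0$. So we may assume that $P$ is linear around $K_0=\varnothing$.

Let $D_n\subset\mathbb R^4$ be the closed ball of radius $n$, and put $G_0=\Psi_0=\mathrm{id}$. Suppose $G_{n-1}(P)$ is linear around $K_{n-1}$. Apply Lemma 4 with $B=\Psi_{n-1}(D_n)$ and $C=G_{n-1}(D_n)$, and set
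$$G_n=g\,G_{n-1},\qquad \Psi_n=\psi\,\Psi_{n-1},\qquad K_n=K_{n-1}\cup\Psi_n(D_n)\cup G_n(D_n).$$
Then $G_n(P)$ is linear around $K_n$, and the induction continues.

All later maps $g$ and $\psi$ fix $K_n$ pointwise. So for $m\ge n\ge1$ we have $G_m=G_n$ on $G_n^{-1}(K_n)$, a set containing $D_n$. Hence $G=\lim G_n$ is an orientation-preserving open embedding $\mathbb R^4\to\mathbb R^4$. Its image is exactly $U=\bigcup_nK_n$, because
$$G(D_n)\subset K_n=G\big(G_n^{-1}(K_n)\big).$$
In the same way, $\Psi=\lim\Psi_n$ is a symplectic open embedding with the same image $U$. Also $G(P)\subset E$, since
$$G(P\cap D_n)\subset G_n(P)\cap K_n\subset E .$$

Now $\Phi=\Psi^{-1}G$ is an orientation-preserving diffeomorphism of $\mathbb R^4$, so $\Phi(P)$ is a properly embedded plane. The symplectic embedding $\Psi$ maps $\Phi(P)$ into $E$. Therefore $\Phi(P)$ is Lagrangian if $E$ is Lagrangian, and symplectic if $E$ is symplectic.

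Finally, $\Phi$ is smoothly isotopic to the identity. After a translation we may assume $\Phi(0)=0$. The maps $x\mapsto\Phi(tx)/t$ then join $\Phi$ to $d\Phi_0$, which lies in the connected group $GL^+(4,\mathbb R)$. ∎

## 4. An exotic plane

The argument of this section is essentially Gompf's ([G84, Remark 4.2], [G25]), with the smooth obstruction phrased through Stein surfaces as in [G05].

Write $\mathrm{Wh}$ for untwisted positive Whitehead doubling. We use four standard theorems.

**(a) Disc embedding.** The fourth iterated double of the core of $S^1\times D^2\times\{0\}$ bounds a topological disc in $S^1\times D^2\times[0,1]$. The disc has a product neighbourhood extending the $0$-framing of its boundary. This is Freedman's disc theorem for the Casson tower of height four with one double point in each stage ([F]; see [CP, Theorem A]).

**(b) Unknotting.** A locally flat 2-sphere in $S^4$ whose complement has fundamental group $\mathbb Z$ is topologically ambiently isotopic to the standard 2-sphere [FQ, Theorem 11.7A].

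**(c) Smoothing away from a point.** A closed locally flat surface in a smooth 4-manifold is topologically ambiently isotopic to one that is smooth except at one point (Freedman and Quinn; see [G25, Theorem 1.7 and the paragraph before it]). By isotopy extension, the isotopy can be taken to have compact support.

**(d) Adjunction.** Let $T$ be the right-handed trefoil, and let $X$ be $B^4$ with a $0$-framed 2-handle attached along $\mathrm{Wh}^5(T)$. No smoothly embedded sphere represents a generator of $H_2(X)\cong\mathbb Z$. Indeed, each $\mathrm{Wh}^n(T)$ has a Legendrian representative with $tb=1$ [AM], so $X$ is Stein by Eliashberg's theorem. Homologically essential smooth spheres in a Stein surface have square at most $-2$, by Lisca–Matić, whereas $X$ has zero intersection form. See [GS, Chapter 11].

**Proposition 5.** *There is an exotic plane.*

*Proof. Step 1: an unknotted sphere.* Let $O\subset S^3=\partial B^4$ be the unknot. Let $V=\nu O\times[0,1]\subset B^4$ be the part of a collar lying over a tubular neighbourhood of $O$. By (a), $\mathrm{Wh}^4(O)$ bounds a disc in $V$ with a product neighbourhood $N\cong D^2\times D^2$.

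The knot $J=\mathrm{Wh}^5(O)$ is the Whitehead curve in $N\cap S^3=S^1\times D^2$, so it is unknotted in $\partial N$. Let $\Delta\subset N$ be the standard disc that it bounds. Then $\pi_1(N\setminus\Delta)=\mathbb Z$.

The space $B^4\setminus\Delta$ is the union of $N\setminus\Delta$ and the exterior of $N$, glued along $D^2\times S^1$. The circle $\{0\}\times S^1$ normally generates the fundamental group of the exterior, because $B^4$ is simply connected. It is trivial in $\pi_1(N\setminus\Delta)$, because the Whitehead curve has winding number zero. Van Kampen's theorem gives $\pi_1(B^4\setminus\Delta)=\mathbb Z$.

The knot $J$ is also unknotted in $S^3$. Cap off $\Delta$ with a standard disc in the other hemisphere of $S^4$, and let $h$ be a tubular neighbourhood of this cap in that hemisphere. We obtain a locally flat sphere $\Sigma$ with $\pi_1(S^4\setminus\Sigma)=\mathbb Z$. It lies in the open set $\Omega=\operatorname{int}(V\cup h)$.

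*Step 2: no smooth sphere in $\Omega$ is homologous to $\Sigma$.* The set $h$ is a $0$-framed 2-handle attached along $J$. The $0$-framed identification $\nu O\cong\nu T$ carries $J$ to $\mathrm{Wh}^5(T)$, so it induces a smooth embedding $\Omega\to X$. The image of $\Sigma$ runs once over the handle and therefore generates $H_2(X)$. The claim follows from (d).

*Step 3: the plane.* Apply (c) inside $\Omega$ to make $\Sigma$ smooth except at one point $q$. Then
$$P=\Sigma\setminus\{q\}\subset S^4\setminus\{q\}=\mathbb R^4$$
is a smooth, properly embedded plane.

By (b), a topological isotopy of $S^4$ carries $\Sigma$ to a great 2-sphere. After composing with a path of rotations, we may assume that the isotopy fixes $q$. Hence $P$ is topologically isotopic to the standard plane.

Suppose $P$ were smoothly standard. Choose smooth global coordinates on $\mathbb R^4$ in which $P$ is a linear subspace. In these coordinates, take a round ball $D$ about the origin whose interior contains the compact set $S^4\setminus\Omega$. The great circle $P\cap\partial D$ bounds a smooth disc in $\partial D$. Attach this disc to $P\cap D$ and round the corner, to obtain a smooth sphere in $\Omega$.

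Before rounding, this sphere differs from $\Sigma$ by a cycle in $S^4\setminus\operatorname{int}D$. That set lies in $\Omega$ and is contractible, being the one-point compactification of $S^3\times[0,\infty)$. So the smooth sphere is homologous to $\Sigma$ in $\Omega$, contradicting Step 2. ∎

**Proof of the Main Theorem.** Take the exotic plane of Proposition 5. By Theorem A it is smoothly isotopic to a Lagrangian plane, and also to a symplectic plane. ∎

## References

[AM] S. Akbulut and R. Matveyev, *Exotic structures and adjunction inequality*, Turkish J. Math. 21 (1997), 47–53.

[BKW] S. Baader, F. Kutzschebauch and E. F. Wold, *Knotted holomorphic discs in $\mathbb C^2$*, J. Reine Angew. Math. 648 (2010), 69–73.

[CP] J. C. Cha and M. Powell, *Casson towers and slice links*, Invent. Math. 205 (2016), 413–457.

[DR] G. Dimitroglou Rizell, *Lagrangian approximation of totally real concordances*, arXiv:2408.16614.

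[E] S. Eli, *Irreducible proper 2-knots from exotic open 2-handles*, arXiv:2607.19481.

[EP] Y. Eliashberg and L. Polterovich, *Local Lagrangian 2-knots are trivial*, Ann. of Math. 144 (1996), 61–76.

[F] M. H. Freedman, *Whitehead$_3$ is a "slice" link*, Invent. Math. 94 (1988), 175–182.

[FQ] M. H. Freedman and F. Quinn, *Topology of 4-manifolds*, Princeton University Press, 1990.

[G84] R. E. Gompf, *Infinite families of Casson handles and topological disks*, Topology 23 (1984), 395–400.

[G05] R. E. Gompf, *Stein surfaces as open subsets of $\mathbb C^2$*, J. Symplectic Geom. 3 (2005), 565–587.

[G25] R. E. Gompf, *Topologically trivial proper 2-knots*, Geom. Topol. 29 (2025), 71–125.

[GS] R. E. Gompf and A. I. Stipsicz, *4-manifolds and Kirby calculus*, American Mathematical Society, 1999.

[KT] Y. Karshon and X. Tang, *Symplectic excision*, arXiv:2101.03534.

[Sch] F. Schlenk, *On symplectic folding*, arXiv:math/9903086.

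[St] J. Stallings, *The piecewise-linear structure of Euclidean space*, Proc. Cambridge Philos. Soc. 58 (1962), 481–488.

[T] Y. Teng, *End Khovanov homology and exotic Lagrangian planes*, arXiv:2510.01151.
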